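# Solvable Many-Body Problems of Goldfish Type with Cubic and Quartic Coupling Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the solvable $N$-body problems of Calogero and Yi to a class with one-body and two-body forces built from a polynomial of degree at most $d$. Their 24 models have $d=2$. We obtain solvable families with an arbitrary cubic and an arbitrary quartic polynomial. For every $N$, the quartic model is solved by one elliptic function and one $2\times2$ linear system, and its time-dependent version by one sixth Painlevé transcendent and the same linear system. The main tool is a superposition rule, valid for all $d$, which reduces the $N$-body motion to a problem whose size does not depend on $N$. Under a nondegeneracy condition, no further families with meromorphic solutions arise for $d>4$.

## 1 Introduction

This paper concerns $N$ unit-mass points moving in the complex plane according to Newtonian equations "of goldfish type" [2, 3]. Calogero and Yi [1] identified 24 solvable models of this kind and solved them through confluent hypergeometric functions of an $N\times N$ matrix. We embed all of them in a larger class. Its most symmetric new member is

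$$
\ddot z_n=\frac{P'(z_n)}{2P(z_n)}\big[\dot z_n^2-g(z_n)^2\big]+g(z_n)g'(z_n)
+\sum_{\ell\ne n}\big[\dot z_n+g(z_n)\big]\big[\dot z_\ell+g(z_\ell)\big]\left[\frac{2}{z_n-z_\ell}+\frac{P'(z_\ell)}{2P(z_\ell)}\right],
\tag{1.1}
$$

where $P$ is an *arbitrary quartic* and $g$ an *arbitrary quadratic* polynomial. We prove three results.

* A superposition rule reduces the $N$-body motion to $d-1$ nonlinear ODEs and linear ODEs of bounded size (Proposition 2.5).
* Model (1.1), its cubic analogues, and an $N$-body version of the sixth Painlevé equation are solvable, and the symmetric functions of their coordinates are meromorphic (Theorem 2.6).
* For nondegenerate couplings, this meromorphy yields no new models beyond the quartic case (Theorem 2.7).

As in [1], the coordinates are the eigenvalues of a matrix, a technique due to Olshanetsky and Perelomov [4]. The closest earlier model is that of Calogero and Langmann [5], which is (1.1) with $P=1$ and $g=z^2-a^2$. They solve it through an $N\times N$ matrix equation. Other extensions of the goldfish use a different linearizable matrix equation [6], constrained initial data [7], or forces involving three or more bodies [8, 9].

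Multi-particle Painlevé equations with velocity-independent interactions, and their matrix origin, are known [10, 11, 12]. So is the description of the sixth Painlevé equation as a gyrostat [13], which reappears in our quartic case. The use of a rational function with poles at the eigenvalues, and of its continued fraction, goes back to Stieltjes and Moser [14]. To our knowledge, the models with general cubic and quartic $P$, the superposition rule and the converse theorem are new.

Section 2 contains the results and their proofs. Section 3 lists open questions, and Appendix A displays the equations of motion.

## 2 Solvable $N$-body problems

Subsection 2.1 introduces a system of two matrix ODEs, and Subsection 2.2 derives the many-body models from it. Subsection 2.3 proves the superposition rule, Subsection 2.4 solves the cases $d\le4$, and Subsection 2.5 proves the converse.

**Notation.** Fix an integer $d\ge2$ and set $s=d/2-1$. The coupling constants are a number $\rho$ and the coefficients of three polynomials $P\not\equiv0$, $Q$, $g$, of degrees at most $d$, $d-2$, $2$. We put

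$$
R=\frac2dP'+Q,\qquad L=\frac RP,\qquad b=\rho+sg'-\frac{gP'}{P}.
$$

Primes denote $z$-derivatives and dots denote time derivatives. $P_k$ and $g_k$ are Taylor coefficients, at $z=0$ unless another point is named. Zeros are counted on the Riemann sphere: $P$ has a zero of order $d-\deg P$ at infinity, and $g$ vanishes there if $\deg g<2$.

Initial positions are always distinct and are not zeros of $P$. We write

$$
\psi(z,t)=\prod_{n=1}^N[z-z_n(t)]=z^N+\sum_{j=1}^Nc_j(t)z^{N-j}.
$$

A model is called *meromorphic* if, for all initial data, the $c_j$ extend meromorphically to the whole complex $t$-plane.

### 2.1 A system of two matrix ODEs

For $N\times N$ matrices $U,V$ define

$$
\Omega=\frac1dP'(U)V,\qquad \nabla X=\dot X-[\Omega,X],\qquad
\delta\varphi=\frac{\partial}{\partial\epsilon}\varphi(U+\epsilon V)\Big|_{\epsilon=0}.
$$

The operator $\nabla$ obeys the Leibniz rule. Our starting point is the polynomial system

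$$
\nabla U=P(U)V-g(U),\qquad
\nabla V=\big[\rho+sg'(U)+VR(U)-\delta P\big]V.
\tag{2.1}
$$

For $d=2$ it reads

$$
\dot U=P_0V+\tfrac12P_1(UV+VU)+P_2UVU-g(U),\qquad \dot V=\rho V+QV^2.
\tag{2.2}
$$

The system of [1] is (2.2) with $Q=0$, $P=\gamma+2\eta z$ and $g=-\alpha z-\beta z^2$.

**Lemma 2.1.** *The matrices $M_k=U^kV$, $0\le k\le d-2$, obey a closed quadratic system. For every polynomial $\varphi$ of degree at most $d-2$,*

$$
\frac{d}{dt}\big[\varphi(U)V\big]=(\rho\varphi+sg'\varphi-g\varphi')(U)\,V+\big\langle K_\varphi(x,w)+\varphi(x)Q(w)\big\rangle,
\tag{2.3}
$$

*where $\langle x^iw^j\rangle=M_iM_j$ and*

$$
K_\varphi(x,w)=\frac{\varphi(x)P(w)-P(x)\varphi(w)}{x-w}+\frac{\varphi(x)P'(w)+P'(x)\varphi(w)}{d}.
$$

*Proof.* We have $\nabla\varphi(U)=P(U)\delta\varphi-(g\varphi')(U)$ and $\delta\varphi\,V=\langle(\varphi(x)-\varphi(w))/(x-w)\rangle$. Also

$$
[\Omega,\varphi(U)V]=\tfrac1d\big\langle P'(x)\varphi(w)-\varphi(x)P'(w)\big\rangle .
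$$

Together with (2.1), these identities give (2.3).

The polynomial $K_\varphi$ is symmetric, and its terms in $w^{d-1}$ cancel. It therefore has degree at most $d-2$ in each variable. The term of degree $d-1$ in $sg'\varphi-g\varphi'$ also cancels. ∎

Special values of the parameters or data will be handled by the following consequence of the theorems of Rothstein and Levi [15, Chapter 1].

**Lemma 2.2.** *Let $\mathcal D$ be a connected complex manifold, $\mathcal N$ a proper analytic subset, and $0<t_*\le\infty$. Let $u(t,e)$ be holomorphic near $\{0\}\times\mathcal D$. If $u(\cdot,e)$ extends meromorphically to $|t|<t_*$ for all $e\notin\mathcal N$, then it does so for all $e\in\mathcal D$.*

Indeed, Rothstein's theorem gives joint meromorphy over $\mathcal D\setminus\mathcal N$, and Levi's theorem extends it over $\mathcal N$. The restriction to each line $e=\mathrm{const}$ is defined because $u$ is holomorphic near $t=0$.

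**Proposition 2.3.** *Let $Q=0$, and let either $d=2$, or $d=3$ and $\rho=0$. Then $U(t)$ is meromorphic in $\mathbb C$ for all initial matrices.*

*Proof.* For $d=2$ we have $V=V(0)e^{\rho t}$. Then $U$ solves a matrix Riccati equation with entire coefficients, so it is a quotient of two entire matrices.

For $d=3$, Lemma 2.2 allows us to assume that $P$ has simple zeros and that $\det V(0)\neq0$. Write $P=\varphi_1\varphi_2\varphi_3$, with linear factors scaled so that their sum is zero. Put $\varpi=\varphi_1'\varphi_2-\varphi_1\varphi_2'$, a nonzero constant. Subscripts are taken modulo 3.

The polynomial $K_{\varphi_j}$ is symmetric and affine in each variable, so it is determined by its diagonal

$$
K_{\varphi_j}(x,x)=P\varphi_j'-\tfrac13P'\varphi_j=\tfrac{\varpi}{3}\big(\varphi_{j+1}^2-\varphi_{j+2}^2\big).
$$

The map $\varphi\mapsto\frac12g'\varphi-g\varphi'$ on linear polynomials is traceless. Hence the matrices $X_j=\frac\varpi3\varphi_j(U)V$, whose sum is zero, satisfy

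$$
\dot X_1=X_2^2-X_3^2+e_1X_1+e_2X_2,\qquad
\dot X_2=X_3^2-X_1^2+e_3X_1-e_1X_2
$$

with scalar constants $e_j$. Set $T_1=X_1-e_2/2$, $T_2=X_2+e_3/2$ and $T_3=e_0-T_1-T_2$, where $e_0=e_1-e_2+e_3$. Then

$$
\dot T_j=T_jT_{j+2}-T_{j+1}T_j+\epsilon_{j+1}-\epsilon_j
\tag{2.4}
$$

with scalar constants $\epsilon_j$. This is the matrix dressing chain of period three (see [16, 17]).

Let $S$ be the cyclic block matrix with $S_{j,j+1}=I$, and define

$$
\mathcal L=\lambda^2S^2+\lambda\,\mathrm{diag}(T_j)\,S+\mathrm{diag}(\epsilon_j),\qquad
\mathcal M=(\lambda^{-3}\mathcal L^2)_+=\lambda S+\mathrm{diag}(e_0-T_{j+1}),
$$

where $(\cdot)_+$ denotes the polynomial part. Comparing powers of $\lambda$ shows that (2.4) gives $\dot{\mathcal L}=[\mathcal M,\mathcal L]$. This equation is solved by the standard factorization [18]

$$
\exp\big(t\lambda^{-3}\mathcal L(0)^2\big)=G_-^{-1}G_+,\qquad
\mathcal L(t)=G_+\mathcal L(0)G_+^{-1}.
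\tag{2.5}
$$

Here $G_+$ is holomorphic and invertible for $\lambda\ne\infty$, $G_-$ is so for $\lambda\ne0$, and $G_-(\infty)=I$. The loop being factorized is entire in $t$ and equals $I$ at $t=0$, so its factors are meromorphic in $t$ [19]. Hence $M_0$, $M_1$ and $U=M_1M_0^{-1}$ are meromorphic. ∎

### 2.2 Identification of the many-body models

Define the one-body force

$$
F(z,v)=L\,(v+g)^2+b\,(v+g)-g'v.
\tag{2.6}
$$

Call a polynomial $f$ of degree at most 2 *admissible* if

$$
F(z,-f(z))=f(z)f'(z).
\tag{2.7}
$$

This says that the solutions of $\dot z=-f(z)$ solve $\ddot z=F(z,\dot z)$. The choice $f=g$ is always admissible.

Put $h=f-g$ and $W=P(U)V+h(U)=\nabla U+f(U)$. In the next two displays, functions of $z$ are evaluated at $U$. From (2.1),

$$
\nabla(PV)=b\,PV+PV\,L\,PV,\qquad \nabla h=\tfrac12(h'W+Wh')-h'f.
$$

Adding these equations gives

$$
\nabla W=WLW+\big(b-hL+\tfrac12h'\big)W+W\big(\tfrac12h'-hL\big)+\big(h^2L-bh-h'f\big).
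\tag{2.8}
$$

The last bracket equals $F(z,-f)-ff'$, so it vanishes for admissible $f$. Equation (2.8) then has the form $\dot W=\mathcal XW+W\mathcal Y$, which preserves the rank of $W$.

Take $W$ of rank at most one, and write $U=\Gamma\,\mathrm{diag}(z_n)\Gamma^{-1}$. In this basis $\nabla$ becomes $d/dt+[\Xi,\cdot\,]$, with $\Xi=\Gamma^{-1}(\dot\Gamma-\Omega\Gamma)$. The equation $\nabla U=W-f(U)$ gives

$$
u_n:=W_{nn}=\dot z_n+f(z_n),\qquad \Xi_{n\ell}=-\frac{W_{n\ell}}{z_n-z_\ell}\quad(n\ne\ell).
$$

The rank condition gives $W_{n\ell}W_{\ell n}=u_nu_\ell$. The diagonal of (2.8) is therefore

$$
\dot u_n=u_n\Big[(b+h'-2hL)(z_n)+\sum_{\ell\ne n}\frac{2u_\ell}{z_n-z_\ell}+\sum_{\ell}L(z_\ell)u_\ell\Big].
$$

Using (2.7) once more, we obtain the following statement.

**Proposition 2.4.** *For admissible $f$, the solution of*

$$
\ddot z_n=F(z_n,\dot z_n)+\sum_{\ell\ne n}\big[\dot z_n+f(z_n)\big]\big[\dot z_\ell+f(z_\ell)\big]\left[\frac2{z_n-z_\ell}+L(z_\ell)\right]
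\tag{2.9}
$$

*consists of the eigenvalues of the solution $U(t)$ of (2.1) with the initial values*

$$
U_{n\ell}=\delta_{n\ell}z_n,\qquad
V_{n\ell}=\frac{\dot z_\ell+f(z_\ell)-\delta_{n\ell}h(z_n)}{P(z_n)}.
$$

**Remark 2.1.** For $d=2$ and $Q=0$, condition (2.7) is $\rho h+h'f=hfP'/P$. With $P=\gamma+2\eta z$ and $g=-\alpha z-\beta z^2$, this is the condition from which Tables 2.1 and 2.2 of [1] are computed, and (2.9) is the equation of motion of that paper.

**Remark 2.2.** For $Q=\rho=0$,

$$
F=L\,(v+g)(v-sg)+(s-1)g'v+sgg',
\tag{2.10}
$$

and $f=-sg$ is admissible as well as $f=g$. For $d=4$, condition (2.7) says that $(f^2-g^2)/P$ is constant. Replacing $g$ by $f$ then leaves $F$ unchanged. Thus for $d=4$ we may assume $f=g$, which gives (1.1).

**Remark 2.3.** The class is invariant under Möbius transformations. Translations and dilations are immediate. For $\hat z=1/z$, take

$$
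\hat P=z^{-d}P,\qquad \hat Q=-z^{2-d}Q,\qquad \hat g=-z^{-2}g,\qquad \hat f=-z^{-2}f.
$$

Then $\hat u_n=-u_n/z_n^2$, $\hat L=2z-z^2L$ and $\hat b=b+2g/z$, and substitution reproduces (2.9).

For $Q=0$, the fixed singular points of the two-body force are the zeros of $P$. The models of [1] have at most two of them. The generic cubic and quartic models have three and four, so no Möbius transformation reduces them to those of [1].

**Remark 2.4.** A particle with $\dot z_\ell=-f(z_\ell)$ keeps this property, and it neither exerts nor feels a two-body force. Its motion is meromorphic. So a model that is meromorphic for some $N$ is meromorphic for all smaller $N$.

### 2.3 The polynomial $\psi$ and a superposition rule

In this subsection $f=g$. In terms of $y_n=[\dot z_n+g(z_n)]/P(z_n)$, equations (2.9) read

$$
\begin{aligned}
\dot z_n&=P(z_n)y_n-g(z_n),\\
\dot y_n&=y_n\Big[\rho+sg'(z_n)-P'(z_n)y_n+\sum_{\ell\ne n}\frac{2P(z_\ell)y_\ell}{z_n-z_\ell}+\sum_\ell R(z_\ell)y_\ell\Big].
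\end{aligned}
\tag{2.11}
$$

We allow the coupling constants in (2.11) to depend holomorphically on time. This adds $(v+g)P_t/P-g_t$ to $F$, and Remarks 2.3 and 2.4 remain valid.

Define the moments $m_k=\sum_ny_nz_n^k=\operatorname{tr}M_k$. Since $V$ now has rank at most one, $\operatorname{tr}M_iM_j=m_im_j$. Hence $m_0,\dots,m_{d-2}$ obey (2.3) with scalars in place of matrices. We call this the *reduced system*; it does not involve $N$. The identity holds at each instant, so it also covers time-dependent couplings.

Introduce

$$
Y=\sum_n\frac{y_n}{z-z_n}=\sum_{k\ge0}\frac{m_k}{z^{k+1}},\qquad
D_j=\partial_t-g\,\partial_z+\frac j2g',
$$

$$
\Pi=\sum_ny_n\left[\frac{P(z)-P(z_n)}{z-z_n}-\frac{P'(z_n)}d\right],\qquad
\sigma=\rho+\sum_ny_nQ(z_n),\qquad
C=(PY^2)_+-(d-1)g_2m_0 .
$$

The polynomials $\Pi$, $C$ and the scalar $\sigma$ depend only on $m_0,\dots,m_{d-2}$, because the terms in $z_n^{d-1}$ cancel in $\Pi$. Moreover

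$$
PY-\Pi=\sum_n\frac{P(z_n)y_n}{z-z_n}+\frac1d\sum_ny_nP'(z_n)=O(1)\qquad(z\to\infty).
\tag{2.12}
$$

The equations of motion imply the Riccati equation

$$
D_{-d}Y=PY^2+(\sigma-2\Pi)Y+C,
\tag{2.13}
$$

and they are equivalent to it when all $y_n\ne0$. To see this, compare the two sides at $z=z_n$. The double poles give $y_n$ times the first line of (2.11), and the residues give the second line. The polynomial parts agree by (2.12) and the definition of $C$.

The operators obey $D_{i+j}(XX')=(D_iX)X'+XD_jX'$ for any two functions $X,X'$. Thus (2.13) is linearized by

$$
D_j\chi=\Pi\chi-P\phi,\qquad D_{j-d}\phi=C\chi+(\sigma-\Pi)\phi.
\tag{2.14}
$$

Let $E_j(t)$ be the space of pairs of polynomials $(\chi,\phi)$ with $\deg\chi\le j$ and $r:=\phi-Y\chi=O(z^{j-d})$ at infinity.

**Proposition 2.5 (superposition rule).** *For all $d$, $N$ and all initial data there are integers $d_1,d_2\ge0$ with $d_1+d_2=d$, and solutions $(\chi_i,\phi_i)\in E_{d_i}(t)$ of (2.14), such that*

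$$
\psi(z,t)\ \propto\ A(z,t)\chi_1(z,t)+B(z,t)\chi_2(z,t),
\tag{2.15}
$$

*with a factor depending only on $t$. The polynomials $A,B$ have degrees at most $N-d_1$ and $N-d_2$, and satisfy*

$$
D_{N-d_1}A=0,\qquad D_{N-d_2}B=0 .
$$

*Any initial pairs in $E_{d_1}(0)$ and $E_{d_2}(0)$ with $\Delta:=\chi_1\phi_2-\chi_2\phi_1\not\equiv0$ may be used.*

Thus the zeros of $A$ and $B$ move without interaction, according to $\dot z=-g(z)$.

*Proof.* We first show that (2.14) carries $E_j(0)$ into $E_j(t)$ for small $t$. Regard (2.14) as a system of linear ODEs along the characteristics $\dot z=-g$, whose flow consists of Möbius transformations of the sphere. Its coefficients are holomorphic at finite $z$. By (2.13), it is equivalent to

$$
D_j\chi=(\Pi-PY)\chi-Pr,\qquad D_{j-d}r=(\sigma-\Pi+PY)r.
\tag{2.16}
$$

The functions $\Pi-PY$, $z^{-d}P$ and $\frac12g'-g/z$ are holomorphic at infinity. So the equations for $(z^{-j}\chi,z^{d-j}r)$ have holomorphic coefficients there. Consequently $\chi$ and $\phi$ remain entire in $z$ and keep their growth bounds, so they remain polynomials. The same argument shows that $D_jA=0$ preserves polynomials of degree at most $j$.

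Next we show that suitable initial pairs exist. Let $\phi^{(i)}/\chi^{(i)}$ be the convergents of the continued fraction of $Y(z,0)$ at infinity, starting from $(\chi^{(-1)},\phi^{(-1)})=(0,1)$ and $(\chi^{(0)},\phi^{(0)})=(1,0)$. Put $n_i=\deg\chi^{(i)}$, with $n_{i+1}=\infty$ after the last convergent. Then

$$
\phi^{(i)}-Y\chi^{(i)}=O(z^{-n_{i+1}}),
$$

and consecutive pairs have a nonzero constant determinant. Choose the least $i\ge0$ with $n_i+n_{i+1}\ge d$. The pairs numbered $i$ and $i-1$ lie in $E_{d_1}(0)$ and $E_{d_2}(0)$, where $d_1=n_i$ and $d_2=d-n_i$.

For any two such pairs, $\Delta=\chi_1r_2-\chi_2r_1=O(1)$ is constant in $z$. At $t=0$ set

$$
A=\frac{\psi r_2}{\Delta},\qquad B=-\frac{\psi r_1}{\Delta}.
$$

These are polynomials of the stated degrees, and $A(\chi_1,\phi_1)+B(\chi_2,\phi_2)=(\psi,Y\psi)$.

Now evolve $A$, $B$ and the two pairs. Their combination $(\Psi,\Phi)$ solves (2.14) with $j=N$ and has $r=0$ initially. By (2.16), $r\equiv0$ and $D_N\Psi=(\Pi-PY)\Psi$. On the other hand,

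$$
\frac{D_N\psi}{\psi}=-\sum_n\frac{P(z_n)y_n}{z-z_n}-\frac12\sum_ng'(z_n).
$$

By (2.12), this differs from $\Pi-PY$ by a function of $t$ alone. Uniqueness along characteristics gives $\Psi\propto\psi$. ∎

**Remark 2.5.** Equating powers of $z$ turns (2.14) into at most $2d+1$ linear ODEs, with coefficients polynomial in $m_0,\dots,m_{d-2}$. Hence the $c_j$ continue meromorphically wherever these moments and the couplings are holomorphic.

**Remark 2.6.** Suppose that $(\chi,\phi)\in E_j(t)$ solves (2.14), that $\chi$ has $j$ simple finite zeros, and that $\phi$ is prime to $\chi$. Then $\phi/\chi=Y+O(z^{-d})$ solves (2.13). So the zeros of $\chi$ form a $j$-body motion with the same $m_0,\dots,m_{d-2}$. Generically, therefore, (2.15) builds the $N$-body motion from two motions involving $d$ particles in total.

### 2.4 Solution of the models with $d\le4$

We keep $f=g$ until Theorem 2.6.

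#### 2.4.1 Quadratic case

The reduced system is $\dot m_0=\rho m_0+Qm_0^2$. Assume $m_0\neq0$, and take $d_1=d_2=1$ with initial pairs $(z-\zeta_i(0),m_0)$, where $\zeta_1(0)\ne\zeta_2(0)$.

The zeros $\zeta_1,\zeta_2,\zeta_3$ of $\chi_1$, $\chi_2$, $\chi_1+\chi_2$ are one-body motions. Eliminating the leading coefficients of $\chi_1,\chi_2$ from (2.15) gives

$$
\psi\propto A\,(\zeta_3-\zeta_2)(z-\zeta_1)-B\,(\zeta_3-\zeta_1)(z-\zeta_2).
\tag{2.17}
$$

In particular, the five-parameter model of [1] with $f=-\alpha z-\beta z^2$ is solved for every $N$ by three scalar one-body solutions.

#### 2.4.2 Cubic case

Assume $m_0\ne0$ and write $m_0=y$, $m_1=y\zeta$. The reduced system is then the one-body problem

$$
\dot\zeta=P(\zeta)y-g(\zeta),\qquad
\dot y=y\Big[\rho+\tfrac12g'(\zeta)+\big(Q-\tfrac13P'\big)(\zeta)\,y\Big].
\tag{2.18}
$$

Take $d_1=1$, $d_2=2$, with initial pairs $(z-\zeta,y)$ and $(1,0)$. By the definition of $E_1$, we have $\chi_1\propto z-\zeta(t)$ at all times. Write

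$$
\frac{\chi_2}{\chi_1}=\frac{\Theta(t)}{z-\zeta}+\Lambda(z,t),
$$

with $\Lambda$ linear in $z$. By (2.14), $D_1(\chi_2/\chi_1)=-P\Delta/\chi_1^2$. Expanding this identity at $z=\zeta$, with Taylor coefficients taken at $\zeta$, gives

$$
\dot\Theta=\big(yP_1-\tfrac32g_1\big)\Theta,\qquad
D_1\Lambda=\Theta y\big[P_2+P_3(z-\zeta)\big]-2g_2\Theta .
\tag{2.19}
$$

The initial values are $\Theta=1$ and $\Lambda=0$, and

$$
\psi\propto(z-\zeta)(A+B\Lambda)+\Theta B.
\tag{2.20}
$$

For constant couplings, the equation for $\Lambda$ is an inhomogeneous linear system with constant coefficients. So the $N$-body problem is solved *by quadratures from a single one-body solution*.

If $Q=\rho=0$, then $\Theta=[y(0)/y]^3$. The reduced system is then a planar Hamiltonian system with the cubic Hamiltonian

$$
\tfrac13m_0^3P(m_1/m_0)-\tfrac12m_0^2g(m_1/m_0).
$$

It is integrated by elliptic functions or their degenerations.

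**Remark 2.7.** The ten coefficients of $P,Q,g,\rho$ are read off uniquely from (2.18). They therefore parametrize all quadratic vector fields in the $(m_0,m_1)$-plane that vanish at the origin. Each solvable field of this kind with $P\not\equiv0$ yields a solvable $N$-body problem.

#### 2.4.3 Quartic case

Let $Q=\rho=0$, and allow $P$ and $g$ to depend on time. The reduced system (2.3) is

$$
\begin{aligned}
\dot m_0&=-\tfrac12P_1m_0^2-P_2m_0m_1-P_3\big(m_1^2+\tfrac12m_0m_2\big)-2P_4m_1m_2+g_1m_0+2g_2m_1,\\
\dot m_1&=P_0m_0^2+\tfrac12P_1m_0m_1-\tfrac12P_3m_1m_2-P_4m_2^2-g_0m_0+g_2m_2,\\
\dot m_2&=2P_0m_0m_1+P_1\big(m_1^2+\tfrac12m_0m_2\big)+P_2m_1m_2+\tfrac12P_3m_2^2-2g_0m_1-g_1m_2.
\end{aligned}
$$

It conserves

$$
\nu^2=m_1^2-m_0m_2=-\sum_{n<\ell}y_ny_\ell(z_n-z_\ell)^2.
$$

Put $m_0=p$, $m_1=pq+\nu$ and $m_2=pq^2+2\nu q$. Then $\dot q=\partial H/\partial p$ and $\dot p=-\partial H/\partial q$, where

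$$
H=\tfrac12P(q)p^2+\Big[\frac\nu2P'(q)-g(q)\Big]p+\frac{\nu^2}6P''(q)-\nu g'(q).
\tag{2.21}
$$

By translation invariance it suffices to check this at an instant when $q=0$, where it follows from the first two equations above.

For constant couplings $H$ is conserved, and

$$
\dot q^2=\Big[g^2+2HP+\nu(2Pg'-P'g)+\nu^2\big(\tfrac14P'^2-\tfrac13PP''\big)\Big](q).
\tag{2.22}
$$

The terms of degrees 5 and 6 cancel. So $q$ is an elliptic function or a degeneration of one.

Suppose that $p$, $\nu$ and $P(q)$ are nonzero initially. For $N\ge2$ this excludes only a proper analytic set of data. Put $x=z-q$ and take Taylor coefficients at $q$. Then $Y=p/x+\nu/x^2+O(x^{-4})$, so $E_2$ consists of the pairs

$$
\chi=\xi_1x^2+\xi_2\Big(x-\frac\nu p\Big),\qquad \phi=\xi_1(px+\nu)+\xi_2p.
\tag{2.23}
$$

The two basis pairs have $\Delta=\nu^2/p\ne0$, so we may take $d_1=d_2=2$. Also

$$
\Pi=p\big(\tfrac34P_1+P_2x+P_3x^2+P_4x^3\big)+\nu\big(\tfrac12P_2+P_3x+P_4x^2\big).
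$$

Compare the coefficients of $x^2$ and $x$ in the first equation (2.14). After removing from $\xi_1,\xi_2$ the common factor $\exp\big[-\int(\frac14pP_1+\frac12\nu P_2)\,dt\big]$, we obtain

$$
\dot\xi_1=g_1\xi_1-\Big(g_2+\frac{\nu^2P_4}{p}\Big)\xi_2,\qquad
\dot\xi_2=pP_0\,\xi_1+\frac{2\nu g_2-\nu^2P_3}{p}\,\xi_2.
\tag{2.24}
$$

Formulas (2.15), (2.21), (2.23) and (2.24) solve the $N$-body problem.

Now choose

$$
P=\frac{2z(z-1)(z-t)}{t(t-1)},\qquad
g=\frac{a_0(z-1)(z-t)+a_1z(z-t)+a_2z(z-1)}{t(t-1)},
\tag{2.25}
$$

with arbitrary constants $a_j$. Up to a function of $t$, (2.21) becomes

$$
\begin{aligned}
t(t-1)H={}&q(q-1)(q-t)p^2+2\nu(\nu-a_0-a_1-a_2)q\\
&-\big[(a_0-\nu)(q-1)(q-t)+(a_1-\nu)q(q-t)+(a_2-\nu)q(q-1)\big]p .
\end{aligned}
$$

This is Okamoto's Hamiltonian for the sixth Painlevé equation. Its solutions are meromorphic on the universal cover of $\mathbb C\setminus\{0,1\}$ [20].

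We can now state the main result.

**Theorem 2.6.** *Let $N$ be arbitrary.*

*(a) Let $Q=0$, and let either $d=2$, or $d\in\{3,4\}$ and $\rho=0$. Then (2.9) is meromorphic for all $P$, $g$ and all admissible $f$.*

*(b) For generic data, the cubic model with $f=g$ is solved by (2.18)–(2.20), and the quartic model by (2.15) and (2.21)–(2.24). For $d=3$, $f\neq g$ and $P$ with simple zeros, the solution is given by (2.5) and Proposition 2.4.*

*(c) The time-dependent model (2.11) with $d=4$, $Q=\rho=0$ and (2.25) is solved, for generic data, by one sixth Painlevé transcendent together with (2.15), (2.23) and (2.24). For all data, its $c_j$ are meromorphic on the universal cover of $\mathbb C\setminus\{0,1\}$.*

*Proof.* The solution formulas have been derived above. When $f\ne g$, the matrix $V(0)$ is invertible for generic data, as (2.5) requires. For $d=2,3$, meromorphy follows from Propositions 2.3 and 2.4.

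Let $d=4$. By Remarks 2.2 and 2.4 and Lemma 2.2, we may take $f=g$, $N\ge2$ and generic data. In case (c), the lemma is applied after uniformizing the cover by a disc. The function $q$ is meromorphic, and so is $p$, because

$$
pP(q)=\dot q+g(q)-\tfrac\nu2P'(q).
\tag{2.26}
$$

By Remark 2.5, it remains to examine a pole $t_0$ of the moments.

Suppose that $q$ is finite at $t_0$. Then $p$ has a pole there, so $1/p$ is holomorphic. By (2.26), $pP_0$ is holomorphic too. All coefficients of (2.24) are therefore holomorphic at $t_0$. After removal of their common factor, $\chi_1$ and $\chi_2$ are holomorphic at $t_0$, and (2.15) shows that the $c_j$ are meromorphic there.

Suppose instead that $q$ has a pole at $t_0$. Apply a generic translation followed by the inversion of Remark 2.3. The inversion sends $m_k$ to $-m_{2-k}$, hence $q$ to $1/q$ with the same $\nu$. The preceding argument applies to the transformed solution, and meromorphy of the $c_j$ is unaffected by Möbius transformations.

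The time domain is simply connected, so these local extensions define global meromorphic functions. ∎

**Remark 2.8.** In case (a) with $d=3$ or $4$, take $P$ to be a monomial and $f,g$ to be multiples of $z^2$. The standard substitution [3]

$$
\tilde z_n(t)=e^{i\omega t}z_n(\tau),\qquad \tau=\frac{e^{i\omega t}-1}{i\omega},\qquad \omega>0,
$$

gives another autonomous model. It is obtained from (2.9) by replacing each $\dot z$ on the right with $\dot z-i\omega z$ and adding $3i\omega\dot z_n+2\omega^2z_n$. By Theorem 2.6, all its nonsingular motions are periodic with period $2\pi/\omega$, up to a permutation of the particles.

### 2.5 Limits of the meromorphic class

**Theorem 2.7.** *Let the couplings be constant, and suppose that $P$ and $g$ have no common zero on the sphere.*

*(a) Let $Q=\rho=0$, and let $f$ be admissible. For each $N\ge1$, model (2.9) is meromorphic if and only if $d\le4$, or $d=6$ and $P$ is a square. The models with $d=6$ and $P$ a square coincide with the cubic models.*

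*(b) Let $P$ have simple zeros, let $f=g$, and let $Q$ and $\rho$ be arbitrary. For each $N\ge1$, model (2.9) is meromorphic if and only if its one-body equation is. This forces $d\le4$. For $d=4$ it holds exactly when $Q=\rho=0$.*

*Proof.* By Remark 2.3 we may assume that all zeros of $P$ are finite. By Remark 2.4, meromorphy for some $N$ implies meromorphy of the one-body equation

$$
\dot z=u-g,\qquad \dot u=u\,(b+Lu).
\tag{2.27}
$$

*A local condition.* We use Painlevé's small-parameter method [21]. Single-valuedness passes to limits of rescaled systems and to their variational equations, by analytic dependence on parameters along closed paths.

Let $a$ be a zero of $P$ of order $\mu$, and put $\theta=g(a)\ne0$. In both (a) and (b), $L$ has at most a simple pole at $a$; call its residue $\kappa$. Setting $z=a+\varepsilon x$, $t=\varepsilon\tau$ and letting $\varepsilon\to0$ gives

$$
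x_\tau=u-\theta,\qquad u_\tau=\frac{u(\kappa u-\mu\theta)}{x}.
$$

If $\kappa=0$, put $u=w/\epsilon$ and replace $\tau$ by $\epsilon\tau$. The solution that reduces to $(x,w)=(\tau,1)$ at $\epsilon=0$ has the term $-\epsilon\mu\theta\log\tau$ in $w$. So $\kappa=0$ is excluded.

If $\kappa\ne0,\mu$, there is the solution $u=\mu\theta/\kappa$, $x=(\mu/\kappa-1)\theta\tau$. The variation of $u$ about it is proportional to $\tau^{\mu\kappa/(\mu-\kappa)}$. Meromorphy therefore requires

$$
\kappa\ne0,\qquad\text{and}\qquad \kappa=\mu\quad\text{or}\quad\frac{\mu\kappa}{\mu-\kappa}\in\mathbb Z.
\tag{2.28}
$$

*Proof of (a).* Here $\kappa=2\mu/d$. For $d\ge5$, condition (2.28) says that $2\mu/(d-2)$ is an integer at every zero. Summing over the zeros shows that $2d/(d-2)$ is an integer. Hence $d=6$, and every $\mu$ is even.

Conversely, let $d=6$ and $P=\tilde P^2$. By (2.10), the functions $L$ and $F$ are those of the cubic model with polynomials $\tilde P$ and $-2g$. Admissibility depends only on $F$. Theorem 2.6 therefore gives meromorphy in this case, as it does for $d\le4$.

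*Necessity in (b).* With $\mu=1$, condition (2.28) gives $\kappa=1$ or $\kappa=k/(k+1)$ for an integer $k\ne0,-1$. In all cases $\kappa\ge\frac12$. The $d$ residues sum to 2, because $L\sim2/z$ at infinity. So $d\le4$.

If $d=4$, every residue equals $\frac12$. Then $Q$ vanishes at four points, so $Q=0$. The variable $v=\dot z-g$ now satisfies

$$
\dot z=v+g,\qquad \dot v=(Lv+\rho)(v+2g)-g'v.
$$

Setting $z=a+\varepsilon x$, $t=\varepsilon\tau$, $v=\varepsilon w$ and letting $\varepsilon\to0$ gives $x_\tau=\theta$ and $w_\tau=\theta w/x+2\rho\theta$. For $x=\theta\tau$, the solution $w$ contains $2\rho\theta\,\tau\log\tau$. Hence $\rho=0$.

*Sufficiency in (b).* Assume that (2.27) is meromorphic. By Lemma 2.2 we need only consider generic $N$-body data. For $d=4$ use Theorem 2.6, and for $d=2$ use (2.17).

Let $d=3$. The functions $\zeta$ and $y=u/P(\zeta)$, where $u=\dot\zeta+g(\zeta)$, are meromorphic. The moments can have a pole at $t_0$ only if $\zeta(t_0)$ is a zero $a$ of $P$; at a pole of $\zeta$ this is seen by inversion.

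If $u(t_0)=0$, then $\dot\zeta(t_0)=-\theta\ne0$, and $y$ is holomorphic at $t_0$. Otherwise $\dot u/u$ is holomorphic at $t_0$, and (2.27) shows that

$$
\frac{\kappa\dot\zeta-(1-\kappa)\theta}{\zeta-a}
$$

is holomorphic there. This is impossible for $\kappa=1$. For $\kappa\neq1$ it gives $\dot\zeta(t_0)=(1-\kappa)\theta/\kappa$ and $u(t_0)=\theta/\kappa$. So $y$ has a simple pole, and $yP'(\zeta)$ has residue $1/(1-\kappa)=k+1$.

The other two residues of $L$ are at least $\frac12$, so $\kappa<1$ and $k\ge1$. By (2.19), $\Theta$ has a zero of order $k+1$ at $t_0$. Hence $\Theta y$ and $\Lambda$ are holomorphic there. Formula (2.20) and Remark 2.5 now show that the $c_j$ are meromorphic. ∎

## 3 Outlook

Proposition 2.5 holds for every $d$, but it gives a solution only when the reduced system can be integrated. For $d\ge5$ that system might be integrable even when its solutions branch. Theorem 2.7 does not decide this.

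Theorem 2.7 also leaves out common zeros of $P$ and $g$. For general $Q$ and $\rho$, it leaves out multiple zeros of $P$ and choices $f\ne g$. It is natural to ask whether meromorphy of the one-body equation implies meromorphy for all $N$ in these cases too.

## A Equations of motion

Below, $P,P',g,g'$ without an argument are evaluated at $z_n$.

**Quartic models.** These are (1.1), with arbitrary $P$ of degree at most 4 and $g$ of degree at most 2. The choice $P=z^2$ gives the two-body force of [1] with a different one-body force:

$$
\ddot z_n=\frac{\dot z_n^2}{z_n}+g\Big(g_2z_n-\frac{g_0}{z_n}\Big)+(\dot z_n+g)\sum_{\ell\ne n}\frac{[\dot z_\ell+g(z_\ell)](z_n+z_\ell)}{(z_n-z_\ell)z_\ell}.
$$

**Cubic models.** For arbitrary $P$ of degree at most 3 and $g$ of degree at most 2, take $f=g$ or $f=-g/2$ in

$$
\ddot z_n=\frac{P'}{3P}(\dot z_n+g)(2\dot z_n-g)-\frac{g'}2(\dot z_n-g)
+\sum_{\ell\ne n}\big[\dot z_n+f(z_n)\big]\big[\dot z_\ell+f(z_\ell)\big]\left[\frac2{z_n-z_\ell}+\frac{2P'(z_\ell)}{3P(z_\ell)}\right].
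$$

**Painlevé models.** Add $(\dot z_n+g)P_t/P-g_t$ to the right-hand side of (1.1). For the following choices, (2.21) is Okamoto's Hamiltonian [20] of the indicated equation, up to a function of $t$. The proof of Theorem 2.6(c) applies on the universal cover of the corresponding time domain.

| Equation | $P$ | $g$ |
|---|---|---|
| II | $1$ | $z^2+t/2$ |
| III′ | $2z^2/t$ | $(z^2+a_0z-t)/t$ |
| IV | $4z$ | $z^2+2tz+a_0$ |
| V | $2z(z-1)^2/t$ | $[a_0(z-1)^2+a_1z(z-1)-tz]/t$ |
| VI | see (2.25) | see (2.25) |

## References

1. Calogero F., Yi G., A new class of solvable many-body problems, *SIGMA* **8** (2012), 066.
2. Calogero F., Motion of poles and zeros of special solutions of nonlinear and linear partial differential equations and related "solvable" many-body problems, *Nuovo Cimento B* **43** (1978), 177–241.
3. Calogero F., *Isochronous systems*, Oxford University Press, 2008.
4. Olshanetsky M.A., Perelomov A.M., Explicit solution of the Calogero model in the classical case and geodesic flows on symmetric spaces of zero curvature, *Lett. Nuovo Cimento* **16** (1976), 333–339.
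5. Calogero F., Langmann E., Goldfishing by gauge theory, arXiv:math-ph/0605077.
6. Calogero F., Another new solvable many-body model of goldfish type, *SIGMA* **8** (2012), 046.
7. Calogero F., Gómez-Ullate D., Two novel classes of solvable many-body problems of goldfish type with constraints, arXiv:nlin/0701046.
8. Bihun O., Calogero F., Solvable many-body models of goldfish type with one-, two- and three-body forces, *SIGMA* **9** (2013), 059.
9. Bihun O., Calogero F., A new solvable many-body problem of goldfish type, arXiv:1507.03959.
10. Takasaki K., Painlevé–Calogero correspondence revisited, *J. Math. Phys.* **42** (2001), 1443–1473.
11. Kawakami H., Matrix Painlevé systems, *J. Math. Phys.* **56** (2015), 033503.
12. Bertola M., Cafasso M., Rubtsov V., Noncommutative Painlevé equations and systems of Calogero type, *Comm. Math. Phys.* **363** (2018), 503–530.
13. Levin A., Olshanetsky M., Zotov A., Painlevé VI, rigid tops and reflection equation, *Comm. Math. Phys.* **268** (2006), 67–103; see also arXiv:1603.06101.
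14. Moser J., Finitely many mass points on the line under the influence of an exponential potential – an integrable system, *Lecture Notes in Phys.* **38**, Springer, 1975, 467–497.
15. Siu Y.-T., *Techniques of extension of analytic objects*, Marcel Dekker, 1974.
16. Veselov A.P., Shabat A.B., Dressing chains and the spectral theory of the Schrödinger operator, *Funct. Anal. Appl.* **27** (1993), 81–96.
17. Bobrova I., Sokolov V., On matrix Painlevé-4 equations. Part 1: Painlevé–Kovalevskaya test, arXiv:2107.11680.
18. Reyman A.G., Semenov-Tian-Shansky M.A., Group-theoretical methods in the theory of finite-dimensional integrable systems, in *Dynamical Systems VII*, Springer, 1994.
19. Malgrange B., Sur les déformations isomonodromiques. I. Singularités régulières, *Progr. Math.* **37**, Birkhäuser, 1983, 401–426.
20. Okamoto K., Polynomial Hamiltonians associated with Painlevé equations. I, *Proc. Japan Acad. Ser. A* **56** (1980), 264–268; Iwasaki K., Kimura H., Shimomura S., Yoshida M., *From Gauss to Painlevé*, Vieweg, 1991.
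21. Ince E.L., *Ordinary differential equations*, Dover, 1956, Chapter XIV.
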